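\documentclass[reqno]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\HH}{\mathcal{H}^{\mathrm{hf}}}
\newcommand{\ZZ}{\mathcal{Z}^{\mathrm{hf}}}

\begin{document}

\title{Lyapunov exponents of the half-line SHE from its first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stochastic heat equation (SHE) on the half-line, started from a Dirac mass, at the critical Robin parameter $A=-\frac12$. We give a short proof of Lin's theorem, which determines the Lyapunov exponents of all real orders $p>0$ and the upper tail rate function $\frac23 s^{3/2}$ of the associated KPZ equation. The known one-point law and H\"older's inequality show that the centered $p$-th moment at time $t$ has the same exponential order as the centered first moment at time $p^3t$. The first moment is a heat kernel, so no analysis of Pfaffians, Airy functions or Tracy--Widom tails is needed.
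\end{abstract}

\maketitle

\section{Introduction}

The half-line KPZ equation with Neumann parameter $A$ is the formal equation
\begin{equation*}
\partial_t \HH=\tfrac12\partial_{xx}\HH+\tfrac12(\partial_x\HH)^2+\xi,
\qquad \partial_x\HH(t,x)\big|_{x=0}=A,
\end{equation*}
for $t>0$ and $x\ge 0$, driven by a space-time white noise $\xi$. Its Hopf--Cole solution is $\HH=\log\ZZ$, where $\ZZ$ solves the stochastic heat equation (SHE)\footnote{In the arXiv version of \cite{Lin20}, the displayed SHE has a factor $\frac12$ in front of the noise. This is a misprint: the KPZ equation and the exact formula used there both correspond to \eqref{eq:she}.}
\begin{equation}\label{eq:she}
\partial_t\ZZ=\tfrac12\partial_{xx}\ZZ+\ZZ\xi,
\qquad \partial_x\ZZ(t,x)\big|_{x=0}=A\,\ZZ(t,0).
\end{equation}
Throughout, $A=-\frac12$ and the initial condition is the narrow wedge $\ZZ(0,\cdot)=\delta_0$. Equation \eqref{eq:she} is understood in the mild sense,
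\begin{equation}\label{eq:mild}
\ZZ(t,x)=P_t(x,0)+\int_0^t\!\!\int_0^\infty P_{t-s}(x,y)\,\ZZ(s,y)\,\xi(ds,dy),
\end{equation}
where the Robin heat kernel for $A=-\frac12$ is
\begin{equation}\label{eq:kernel}
P_t(x,y)=G_t(x-y)+G_t(x+y)+\int_0^\infty G_t(x+y+z)\,e^{z/2}\,dz,
\qquad G_t(x)=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}}.
\end{equation}
We refer to \cite{CS18,Par19} for the kernel and for the construction, uniqueness and positivity of $\ZZ$.

The centered height $\HH(2t,0)+\frac{t}{12}$ has Tracy--Widom GOE fluctuations of order $t^{1/3}$ \cite{BBCW18,Par19}. Its upward deviations of order $t$ obey a large deviation principle (LDP). The rate function is dual to the \emph{Lyapunov exponents}, which are the exponential growth rates of the moments of $\ZZ(2t,0)$. Both were found by Lin \cite{Lin20}. Our purpose is to give a much shorter proof of that result.

\subsection{Main result and proof idea}

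The following is \cite[Theorem 1.1]{Lin20}.

\begin{theorem}[Lyapunov exponents and upper tail LDP]\label{thm:main}
\leavevmode
\begin{enumerate}[leftmargin=24pt,label=\textup{(\roman*)}]
\item\label{item:moments} If $p>0$, then
$\displaystyle \lim_{t\to\infty}\frac1t\log\E\big[\ZZ(2t,0)^p\,e^{pt/12}\big]=\frac{p^3}{3}$.
\item\label{item:ldp} If $s>0$, then
$\displaystyle \lim_{t\to\infty}\frac1t\log\PP\Big(\HH(2t,0)+\frac{t}{12}>st\Big)=-\frac23 s^{3/2}$.
\end{enumerate}
\end{theorem}

We use one input from integrable probability. It is the formula from which \cite{Lin20} also starts.

\begin{theorem}[{\cite[Theorem B]{BBCW18}, \cite[Corollary 1.3]{Par19}}]\label{thm:exact}
Let $\ba_1>\ba_2>\cdots$ be the GOE-Airy point process, that is, the edge scaling limit of the GOE eigenvalues. For all $t>0$ and $s>0$,
\begin{equation}\label{eq:exact}
\E\Big[\exp\big(-s\,\ZZ(2t,0)\,e^{t/12}\big)\Big]
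=\E\bigg[\prod_{k=1}^\infty\big(1+4s\,e^{t^{1/3}\ba_k}\big)^{-1/2}\bigg].
\end{equation}
\end{theorem}

The only properties of this point process that we need are that $\ba_1$ is its largest point and that its law does not depend on $t$.

Here is the idea. Write $\tau=t^{1/3}$. Gorin and Sodin \cite{GS18} observed that \eqref{eq:exact} identifies the law of $\ZZ(2t,0)e^{t/12}$ with that of $S(\tau)=\sum_k 2g_k^2e^{\tau\ba_k}$, where the $g_k$ are independent standard Gaussians. The terms of this sum are nonnegative, so for $\tau\ge1$,
\begin{equation*}
2g_1^2\,e^{\tau\ba_1}\ \le\ S(\tau)\ \le\ S(1)\,e^{(\tau-1)\ba_1}.
\end{equation*}
The variable $S(1)$ corresponds to the SHE at a \emph{fixed} time. It therefore has finite moments and does not affect growth rates. Thus $\E[S(\tau)^p]$ has the exponential order of $\E[e^{p\tau\ba_1}]$, which depends on $p$ and $\tau$ only through their product. We may therefore trade $(p,\tau)$ for $(1,p\tau)$, that is, the $p$-th moment at time $t$ for the first moment at time $p^3t$. Since $\E[\ZZ(2t,0)e^{t/12}]=P_{2t}(0,0)e^{t/12}$ is of order $e^{t/3}$, the exponent is $p^3/3$.

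\subsection{Previous results}

\subsubsection{Full-line KPZ equation/SHE}
Borodin and Gorin \cite{BG16} established the full-line analogue of \eqref{eq:exact} and matched the integer moments of the SHE with exponential statistics of the Airy point process. Corwin and Ghosal \cite{CG20} used that formula, together with estimates of integer moments, to bound the upper tail. Das and Tsai \cite{DT21} obtained all positive Lyapunov exponents and the upper tail LDP by differentiating a Fredholm determinant expansion and estimating its terms. Ghosal and Lin \cite{GL23} extended this to general initial data. Their argument, like ours, uses H\"older's inequality with an exponent close to one. Ganguly and Hegde \cite{GH22} derived sharp upper tail estimates by a different route, through line ensembles.

\subsubsection{Half-line KPZ equation/SHE}
The rate function $\frac23s^{3/2}$ was predicted by Krajenbrink and Le Doussal \cite{KLD18}. The proof in \cite{Lin20}, which is the only earlier proof of Theorem \ref{thm:main} that we know of, adapts the method of \cite{DT21}. It expands \eqref{eq:exact} as a Fredholm Pfaffian, treats the first term by Laplace's method, and controls the others by two bounds on Pfaffians that rest on estimates of the GOE kernel. Those estimates determine each moment up to a bounded factor. This is finer than Theorem \ref{thm:main}, and we do not reprove it.

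The work closest to ours in method is \cite{GS18}. Lemma \ref{lem:GS} below is taken from there, and Gorin and Sodin point out that it makes the Tracy--Widom limit immediate. What we add is the comparison between moments of different orders at different times, Proposition \ref{prop:compare}, which reduces the problem to the first moment. The chaos estimate in Section \ref{sec:chaos} is standard. So is the passage from moments to tails, which is the tilting argument of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ98}. Both are included to keep the proof complete.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:overview} deduces Theorem \ref{thm:main} from two propositions. They are proved in Sections \ref{sec:chaos} and \ref{sec:compare}.

\section{Proof of Theorem \ref{thm:main}: Reduction to two propositions}\label{sec:overview}

For $p,\tau>0$, set
\begin{equation*}
M_p(\tau)=\E\Big[\big(\ZZ(2\tau^3,0)\,e^{\tau^3/12}\big)^p\Big].
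\end{equation*}
The first proposition records two elementary facts about the SHE. The second is the main step.

\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}[leftmargin=24pt,label=\textup{(\alph*)}]
\item\label{item:mean} $\lim_{\tau\to\infty}\tau^{-3}\log M_1(\tau)=\frac13$.
\item\label{item:finite} $M_p(1)<\infty$ for every $p>0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:compare}
Let $p,q>0$ and $r>1$. There is a finite constant $C=C(p,q,r)$ such that for all $\tau>1$,
\begin{equation*}
M_p(\tau)\le C\,M_q\Big(\frac{rp(\tau-1)}{q}\Big)^{1/r}.
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{item:moments}]
Fix $p>0$ and $r>1$. Apply Proposition \ref{prop:compare} with the exponents $(p,1)$ at the point $\tau$, and again with the exponents $(1,p)$ at the point $1+p\tau/r$. This gives a constant $C=C(p,r)$ such that for all $\tau>1$,
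\begin{equation*}
C^{-1}M_1\Big(1+\frac{p\tau}{r}\Big)^{r}\ \le\ M_p(\tau)\ \le\ C\,M_1\big(rp(\tau-1)\big)^{1/r}.
\end{equation*}
By Proposition \ref{prop:basic} \ref{item:mean},
\begin{equation*}
\frac{p^3}{3r^2}\le\liminf_{\tau\to\infty}\frac{\log M_p(\tau)}{\tau^3}
\le\limsup_{\tau\to\infty}\frac{\log M_p(\tau)}{\tau^3}\le\frac{r^2p^3}{3}.
\end{equation*}
Let $r\downarrow1$ and put $t=\tau^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \ref{item:ldp}]
Write $Y_t=\HH(2t,0)+\frac{t}{12}$. Part \ref{item:moments} says that $\E[e^{pY_t}]=e^{p^3t/3+o(t)}$ for each $p>0$. Markov's inequality with $p=\sqrt s$ gives the upper bound
\begin{equation*}
\PP(Y_t>st)\le e^{-pst}\,\E[e^{pY_t}]=e^{-\frac23s^{3/2}t+o(t)}.
\end{equation*}

For the lower bound, fix $p>\sqrt s$, let $\varepsilon=p^2-s$, and define the probability measure $d\QQ_t=e^{pY_t}\,d\PP/\E[e^{pY_t}]$. For $0<h<p$ and either choice of sign, Markov's inequality gives
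\begin{equation*}
\QQ_t\big(\pm(Y_t-p^2t)\ge\varepsilon t\big)
\le e^{-h\varepsilon t\mp hp^2t}\,\frac{\E[e^{(p\pm h)Y_t}]}{\E[e^{pY_t}]}
=\exp\Big(\big(-h\varepsilon+ph^2\pm\tfrac13h^3\big)t+o(t)\Big).
\end{equation*}
For small $h$ the right side tends to zero. Hence the event $B_t=\{|Y_t-p^2t|<\varepsilon t\}$ satisfies $\QQ_t(B_t)\to1$. On $B_t$ we have $st<Y_t<(p^2+\varepsilon)t$, so
\begin{equation*}
\PP(Y_t>st)\ge\PP(B_t)\ge e^{-p(p^2+\varepsilon)t}\,\E[e^{pY_t}]\,\QQ_t(B_t)
=e^{-(\frac23p^3+p\varepsilon)t+o(t)}.
\end{equation*}
Thus $\liminf_{t\to\infty} t^{-1}\log\PP(Y_t>st)\ge-\frac23p^3-p(p^2-s)$. Let $p\downarrow\sqrt s$.
\end{proof}

\section{The chaos series: Proof of Proposition \ref{prop:basic}}\label{sec:chaos}

Iterating \eqref{eq:mild} gives the usual Wiener chaos expansion $\ZZ(T,0)=\sum_{n\ge0}I_n(T)$; see, for example, \cite[Section 2]{Wu18}. Here $I_0(T)=P_T(0,0)$ and, for $n\ge1$,
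\begin{equation*}
I_n(T)=\int_{0<s_1<\dots<s_n<T}\int_{[0,\infty)^n}\ \prod_{i=0}^{n}P_{s_{i+1}-s_i}(y_{i+1},y_i)\prod_{i=1}^n\xi(ds_i,dy_i),
\end{equation*}
with $s_0=0$, $s_{n+1}=T$ and $y_0=y_{n+1}=0$.

\begin{proof}[Proof of Proposition \ref{prop:basic} \ref{item:mean}]
The terms with $n\ge1$ have mean zero. By \eqref{eq:kernel} and the identity $G_{2t}(z)e^{z/2}=e^{t/4}G_{2t}(z-t)$,
\begin{equation*}
\E\big[\ZZ(2t,0)\big]=P_{2t}(0,0)=\frac{1}{\sqrt{\pi t}}+e^{t/4}\int_{-t}^\infty G_{2t}(z)\,dz.
\end{equation*}
The last integral lies between $\frac12$ and $1$. The claim follows, since $\frac14+\frac1{12}=\frac13$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic} \ref{item:finite}]
We must show that $\ZZ(2,0)\in L^p$, and we may assume $p\ge2$. For $x,y,z\ge0$ we have $(x+y+z)^2\ge(x-y)^2+z^2$. Hence, for $0<s\le2$,
\begin{equation*}
0\le P_s(x,y)\le K\,G_s(x-y),\qquad K=2+\int_0^\infty e^{z/2-z^2/4}\,dz,
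\end{equation*}
and in particular $P_s(x,y)^2\le K^2s^{-1/2}G_s(x-y)$. Insert this in the It\^o isometry, extend the space integrals to $\R^n$, and use the semigroup property of $G$. What remains is a Dirichlet integral:
\begin{equation*}
\|I_n(2)\|_2^2\le K^{2n+2}G_2(0)\int_{0<s_1<\dots<s_n<2}\ \prod_{i=0}^n(s_{i+1}-s_i)^{-1/2}\,ds_1\cdots ds_n
=\frac{G_2(0)\,\big(K^2\sqrt{2\pi}\big)^{n+1}}{2\,\Gamma\big(\frac{n+1}{2}\big)}.
\end{equation*}
By Gaussian hypercontractivity \cite[Theorem 5.10]{Jan97}, every element $I$ of the $n$-th Wiener chaos satisfies $\|I\|_p\le(p-1)^{n/2}\|I\|_2$. Since $\Gamma(\frac{n+1}{2})$ grows faster than any exponential,
\begin{equation*}
\|\ZZ(2,0)\|_p\le\sum_{n\ge0}(p-1)^{n/2}\,\|I_n(2)\|_2<\infty.\qedhere
\end{equation*}
\end{proof}

\section{Comparison of moments: Proof of Proposition \ref{prop:compare}}\label{sec:compare}

Let $g_1,g_2,\dots$ be i.i.d.\ standard Gaussian variables, independent of $(\ba_k)_{k\ge1}$. Define, simultaneously for all $\tau>0$,
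\begin{equation*}
S(\tau)=\sum_{k=1}^\infty 2g_k^2\,e^{\tau\ba_k}\in[0,\infty].
\end{equation*}

\begin{lemma}[Gorin--Sodin \cite{GS18}]\label{lem:GS}
For each fixed $\tau>0$, the variable $S(\tau)$ has the law of $\ZZ(2\tau^3,0)e^{\tau^3/12}$. In particular, $M_p(\tau)=\E[S(\tau)^p]$ for all $p>0$.
\end{lemma}

\begin{proof}
We have $\E[e^{-2ug_k^2}]=(1+4u)^{-1/2}$ for $u\ge0$. Conditioning on $(\ba_k)_{k\ge1}$ therefore shows that, for $s>0$, $\E[e^{-sS(\tau)}]$ equals the right side of \eqref{eq:exact} with $t=\tau^3$. A law on $[0,\infty]$ is determined by its Laplace transform.
\end{proof}

The lemma concerns one time only. No statement about the joint law of the SHE at several times is used below.

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Put $\sigma=rp(\tau-1)/q$ and $r'=r/(r-1)$. Since $\ba_k\le\ba_1$ and $\tau>1$, we have $e^{\tau\ba_k}\le e^{\ba_k}e^{(\tau-1)\ba_1}$ for every $k$. Hence $S(\tau)\le S(1)\,e^{(\tau-1)\ba_1}$. By Lemma \ref{lem:GS} and H\"older's inequality,
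\begin{equation*}
M_p(\tau)\le\E\big[S(1)^p\,e^{p(\tau-1)\ba_1}\big]\le M_{pr'}(1)^{1/r'}\;\E\big[e^{q\sigma\ba_1}\big]^{1/r}.
\end{equation*}
Keeping only the first term of the series gives $S(\sigma)\ge2g_1^2e^{\sigma\ba_1}$. Since $g_1$ and $\ba_1$ are independent,
\begin{equation*}
M_q(\sigma)\ge\E\big[(2g_1^2)^q\big]\;\E\big[e^{q\sigma\ba_1}\big].
\end{equation*}
The two displays prove the claim with $C=M_{pr'}(1)^{1/r'}\,\E[(2g_1^2)^q]^{-1/r}$. This constant is finite by Proposition \ref{prop:basic} \ref{item:finite}.
\end{proof}

\begin{remark}
The same argument proves the full-line result \cite[Theorem 1.1]{DT21}. By \cite[Theorem 2.1]{BG16}, the narrow wedge SHE on $\R$ satisfies \eqref{eq:exact} with the GUE-Airy point process and the factors $(1+se^{t^{1/3}\ba_k})^{-1}$. One replaces $2g_k^2$ by independent exponential variables of mean one, and $P_t(x,y)$ by $G_t(x-y)$. Then $M_1(\tau)=(4\pi\tau^3)^{-1/2}e^{\tau^3/12}$. This gives the exponents $p^3/12$ and the rate function $\sup_{p>0}(ps-p^3/12)=\frac43s^{3/2}$.
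\end{remark}

\end{document}
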